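\documentclass[11pt]{article}
\title{Short proofs of global divergence and of the $\log^* n$ law\\ for spatial coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\maketitle

\begin{abstract}
In a spatial $\La$-coalescent, particles walk on a graph and may merge when
they share a vertex. Angel, Berestycki and Limic proved that if $n$ particles
start at one vertex of an infinite graph, then the number left at a fixed time
diverges with $n$. They also showed that, for bounded degrees, this number is of
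the order of the volume of a ball of radius about $\log^* n$ for Kingman's
coalescent, and of radius of order $\log\log n$ for Beta-coalescents. We give
one short, self-contained proof of these three results. The lower bounds come
from a submartingale involving two adjacent vertices, and the upper bounds from
a maximum principle for the mean occupation numbers. The proof also shows that
the $\log^* n$ lower bound holds for every $\La$, and it identifies the constant
in front of $\log\log n$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

Coalescent processes describe how the ancestral lines of a sample merge as they
are traced into the past. The basic example is due to Kingman \cite{kingman}.
Pitman \cite{pitman} and Sagitov \cite{sagitov} introduced the
$\La$-coalescents, in which many lines may merge at once. Limic and Sturm
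\cite{LS} added geography: the lines, which we call particles, perform random
walks on a graph $G$, and those at a common vertex merge as in a
$\La$-coalescent.

Kingman's coalescent comes down from infinity, in the sense that its number of
particles at a positive time stays bounded as the sample size grows. This
remains true on a finite graph \cite{LS}. Angel, Berestycki and Limic \cite{ABL}
discovered that it fails on every infinite graph, and found the very slow rate
at which the number of particles diverges. Our purpose is to give a simpler
proof of these results.

Throughout, $G$ is infinite, connected and locally finite, and particles jump at
rate $\rho>0$. Initially there are $n$ particles, all at a vertex $o$, and
$N^n(t)$ is the number of particles at time $t$. Define
\[
\tau_0=1,\qquad \tau_{j+1}=e^{\tau_j},\qquad
\log^* n=\min\{m\ge1:\tau_m\ge n\}.
\]
The main result is Theorem~1.1 of \cite{ABL}, here with explicit constants.

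\begin{thm}\label{T:kingman}
Consider the spatial Kingman coalescent on a graph of bounded degree. Fix $t>0$,
and let $c=e^{-\rho t}/2$ and $C=2+32/t$. For every $\eps\in(0,1)$,
\[
\P\Big(c\Vol B\big(o,(1-\eps)\log^* n\big)\le N^n(t)\le
C\Vol B\big(o,(1+\eps)\log^* n\big)\Big)\xrightarrow[n\to\infty]{}1.
\]
The lower bound holds for every spatial $\La$-coalescent.
\end{thm}

\begin{rem*}
The proof also gives $\E N^n(t)\asymp\Vol B(o,\log^* n)$, with no $\eps$ and no
assumption on volume growth. See the end of Section~\ref{S:kingman}.
\end{rem*}

The next statement is the global divergence theorem \cite[Theorem~1.2]{ABL}. It
needs no bound on the degrees.

\begin{thm}\label{T:global}
For every finite measure $\La$ on $[0,1]$ and every $t>0$, we have
$N^n(t)\to\infty$ almost surely as $n\to\infty$.
\end{thm}

For Beta-coalescents, \cite[Theorem~1.3]{ABL} gives bounds with radii
$c\log\log n$ and $C\log\log n$. The following sharper form takes no extra work.

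\begin{thm}\label{T:beta}
Let $1<\alpha<2$, and consider the spatial Beta$(2-\alpha,\alpha)$-coalescent on
a graph of bounded degree. Fix $t>0$ and put
$m=(\log\log n)/|\log(2-\alpha)|$. There are $c,C>0$, depending only on
$t,\rho,\alpha$, such that for every $\eps\in(0,1)$,
\[
\P\Big(c\Vol B\big(o,(1-\eps)m\big)\le N^n(t)\le
C\Vol B\big(o,(1+\eps)m\big)\Big)\xrightarrow[n\to\infty]{}1.
\]
\end{thm}

These are all the fixed time theorems of \cite{ABL}. That paper also studies the
process on $\Z^d$ at times growing with $n$ (its Theorem~1.4), a separate
question which we do not treat.

\subsection{Heuristics and proof ideas}

The picture behind the theorems is the cascade described in
\cite[Section~1.2]{ABL}. In the Kingman case, a vertex holding $b$ particles
sees mergers at rate $\binom b2$ and departures at rate $\rho b$. It therefore
emits of order $\sum_{j\le b}1/j\approx\log b$ particles. Each step away from
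$o$ costs one logarithm, and the supply runs out after $\log^* n$ steps.

The proof in \cite{ABL}, which is also sketched in \cite[Section~5.2.3]{notes},
follows the whole configuration along a sequence of deterministic times, with
two-sided bounds at each vertex of a growing ball. It uses large deviations for
Kingman's coalescent and for the Ewens sampling formula, several couplings, and
an interpolation in $n$. Beta-coalescents and general $\La$ are handled by
separate arguments. We replace all of this by two observations, neither of which
requires knowing when the stages of the cascade take place.

For the lower bound, let $X_v$ and $X_w$ be the numbers of particles at two
adjacent vertices. Whatever $\La$ is, $\log(1+X_v)$ falls at mean speed
$O(X_v)$, while jumps from $v$ raise $X_w$ at a speed of order $X_v$. So, for a
small constant $\delta$, the sum
\[
\delta\log(1+X_v)+X_w
\]
drifts upwards as long as its first term dominates. This forces $X_w$ to become
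large quickly. The rest of the configuration plays no part, so the estimate can
be chained along a path by the strong Markov property.

For the upper bound, Jensen's inequality makes the mean occupation numbers a
subsolution of a heat equation with absorption. The maximum principle bounds
them at time $s$ by $1+2/s$, after division by the degree. If they are also at
most $y$ at one distance from $o$, then at the next distance they are at most
\[
\rho\int_0^t\min(y,1+2/s)\,ds=O(\log y).
\]

Several ingredients have precedents. Induction along a path appears in
qualitative form in \cite[Lemma~5.3]{ABL}. The steps that turn our estimates into
particle counts, Lemmas~\ref{L:stay} and~\ref{L:upper} below, adapt ideas from
\cite[Lemmas~2.7, 3.3 and~3.4]{ABL}, and bounding the total merger rate by
convexity goes back to \cite[Section~3]{LS}. The drift of the logarithm of the
number of particles is used in \cite{BBL} for non-spatial coalescents. That
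paper also shows that Kingman's coalescent comes down from infinity the fastest,
which is the reason given in \cite{notes} for the universality of global
divergence. Bounds of order $1/s$ on the mean number of particles per site are
found in \cite{AS}, and coalescing Brownian motions are compared with a heat
equation with absorption in \cite{BMS}. What we add is the two-vertex
submartingale and the iteration of first moments over distances. No estimate
from these papers is assumed.

\subsection{Definitions and background}
\label{S:defs}

\paragraph{$\La$-coalescents.}
Let $\La$ be a finite measure on $[0,1]$. Among $b$ particles, each set of
$k\ge2$ merges into one particle at rate
\[
\lambda_{b,k}=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\,\La(dx).
\]
Kingman's coalescent is the case $\La=\delta_0$. For the
Beta$(2-\alpha,\alpha)$-coalescent, $\La$ is the probability measure with
density proportional to $x^{1-\alpha}(1-x)^{\alpha-1}$. As in
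\cite{schweinsberg}, write
\[
\lambda_b=\sum_{k=2}^b\binom bk\lambda_{b,k},\qquad
\gamma_b=\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k}
\]
for the total merger rate and the mean speed at which particles are lost. Both
vanish for $b\le1$, and $\gamma_b\ge\lambda_b$.

\paragraph{Spatial coalescents.}
Let $d_v$ be the degree of $v$, and let $X_v(s)$ be the number of particles at
$v$ at time $s$. Then $X=(X_v)_v$ is a Markov chain with the following
transitions from a state $x$. For each $v$ and each neighbour $w\sim v$, one
particle moves from $v$ to $w$ at rate $\rho x_v/d_v$. For each $v$ and
$2\le k\le x_v$, the coordinate $x_v$ drops by $k-1$ at rate
$\binom{x_v}{k}\lambda_{x_v,k}$. We denote the generator by $\cL$.

With at most $n$ particles the total jump rate is bounded. Hence Dynkin's
formula applies to every bounded function, and all the functions used below are
bounded.

As usual, the processes for different $n$ are defined together by labelling the
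particles, the $n$th process being the restriction of the $(n+1)$st to the first
$n$ labels \cite[Section~2]{LS}. Thus $N^n(t)$ is non-decreasing in $n$. This is
the coupling meant in Theorem~\ref{T:global}, and we use it nowhere else.

\paragraph{Other notations.}
We write $N=N^n$ and $\Delta=\sup_v d_v$. The distance from $o$ to $v$ is $|v|$,
and $B(o,r)=\{v:|v|\le r\}$. The size of a set $B$ is $|B|$ or $\Vol B$. The
first time at which $v$ is occupied is $T_v$. Constants never depend on $n$ and
may change from line to line, and $\asymp$ means that a ratio lies between two
positive constants.

\paragraph{Organization of the paper.}
Section~\ref{S:prelim} contains all the probabilistic estimates. We deduce
Theorem~\ref{T:kingman} from them in Section~\ref{S:kingman},
Theorem~\ref{T:beta} in Section~\ref{S:beta}, and Theorem~\ref{T:global} in
Section~\ref{S:global}. The last three sections are independent of each other.

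\section{Preliminary lemmas}
\label{S:prelim}

\subsection{Merger rates}

Fix $\alpha\in(1,2]$. For Theorems~\ref{T:kingman} and~\ref{T:global} only
$\alpha=2$ is needed. Put
\[
g(y)=\log(1+y)\quad\text{if }\alpha=2,\qquad\qquad
g(y)=y^{2-\alpha}\quad\text{if }\alpha<2.
\]
In both cases $g$ is increasing and concave, $g(0)=0$, $g(1)\le1$, and
$g(y)^\alpha\le y$ for $y\ge1$. The mean speed at which mergers among $b$
particles lower $g$ is
\[
\gamma^g_b=\sum_{k=2}^b\binom bk\lambda_{b,k}\big(g(b)-g(b-k+1)\big).
\]
Our lower bounds on $N$ use the first of the following conditions, and our upper
bounds use the second. Here $A,a>0$ are constants and $b$ ranges over all
non-negative integers.
\begin{gather}
\gamma_b\le Ab^\alpha\quad\text{and}\quad\gamma_b^g\le Ab,\label{slow}\\
\lambda_b\ge a(b-1)_+^\alpha.\label{fast}
\end{gather}
Kingman's coalescent satisfies \eqref{fast} with $\alpha=2$ and $a=1/2$, since
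$\lambda_b=\binom b2$.

\begin{lemma}\label{L:rates}
Every finite measure $\La$ satisfies \eqref{slow} with $\alpha=2$.
\end{lemma}

\begin{proof}
By the binomial theorem,
$\sum_k\binom k2\binom bk\lambda_{b,k}=\binom b2\La([0,1])$. Both bounds follow,
because for $2\le k\le b$ we have $k-1\le\binom k2$ and
\[
\log\frac{b+1}{b-k+2}\le\frac{k-1}{b-k+2}\le\frac1b\binom k2.
\]
The last step uses $k(b-k+2)-2b=(k-2)(b-k)\ge0$.
\end{proof}

\subsection{Reaching a vertex and staying there}

The following lemma is the heart of all the lower bounds.

\begin{lemma}\label{L:step}
Assume \eqref{slow}. Let $v\sim w$, and let $y,z\ge1$ be real numbers. Start
from any finite configuration with $X_v(0)\ge y$, and let
$T=\inf\{s:X_w(s)\ge z\}$. Then
\[
\E e^{-T}\ge1-\frac{2z}{\delta g(y)},\qquad\text{where }
\delta=\frac{\rho}{d_v(2\rho+2A+1)}.
\]
\end{lemma}

\begin{proof}
We may assume that $X_w(0)<z$. Define
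\[
F(x)=\delta g(x_v\wedge y)+x_w-2z.
\]
Consider a state $x$ with $x_w<z$ and $F(x)>0$. Then $x_w<\delta g(x_v)$, and in
particular $x_v\ge1$. Since $\delta\le1$, it follows that
$x_w\le x_w^\alpha\le\delta x_v$. Keeping only the arrivals from $v$, we get
\[
\cL x_w\ge\frac{\rho}{d_v}x_v-\rho x_w-\gamma_{x_w}
\ge\Big(\frac{\rho}{d_v}-(\rho+A)\delta\Big)x_v.
\]
A departure from $v$ lowers $g(x_v)$ by at most $1$, an arrival does not lower
it, and truncation at $y$ can only reduce the size of a decrease. Hence
\[
\cL g(x_v\wedge y)\ge-\rho x_v-\gamma^g_{x_v}\ge-(\rho+A)x_v.
\]
By the choice of $\delta$, these bounds add up to
$\cL F(x)\ge\delta x_v\ge\delta g(x_v)\ge F(x)$.

Let $F_+=\max(F,0)$. Then $\cL F_+\ge F_+$ at every state with $x_w<z$: where
$F>0$ we have $\cL F_+\ge\cL F\ge F$, and elsewhere $\cL F_+\ge0=F_+$. So
$e^{-(s\wedge T)}F_+(X(s\wedge T))$ is a submartingale. Particles arrive one at
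a time, so up to and including time $T$ we have $X_w<z+1\le2z$, and thus
$F_+\le\delta g(y)$. Therefore
\[
\delta g(y)-2z\le F_+(X(0))\le\delta g(y)\,\E e^{-(s\wedge T)}.
\]
Let $s\to\infty$.
\end{proof}

From now on the process starts with $n$ particles at $o$.

\begin{lemma}\label{L:path}
Assume \eqref{slow}. Let $o=v_0,v_1,\dots,v_\ell=v$ be a path, and let
$z_0,\dots,z_\ell\ge1$ with $z_0\le n$. Then
\[
\P(T_v>t)\le C\sum_{i=1}^\ell\frac{z_i}{g(z_{i-1})},
\]
where $C$ depends only on $t,\rho,A$ and the largest degree on the path.
\end{lemma}

\begin{proof}
Let $S_0=0$ and $S_i=\inf\{s\ge S_{i-1}:X_{v_i}(s)\ge z_i\}$. By the strong
Markov property and Lemma~\ref{L:step},
$\E e^{-S_i}\ge\E e^{-S_{i-1}}-Cz_i/g(z_{i-1})$. Sum over $i$. Since
$T_v\le S_\ell$, we have $(1-e^{-t})\P(T_v>t)\le1-\E e^{-S_\ell}$, and the claim
follows.
\end{proof}

\begin{lemma}\label{L:stay}
Let $p=e^{-\rho t}$. For any $\La$ and any finite non-empty set $B$ of vertices,
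\[
\P\big(N(t)<p|B|/2\big)\le\frac{16}{p|B|}+\frac4p\max_{v\in B}\P(T_v>t).
\]
\end{lemma}

\begin{proof}
Split the rate of departures from $v$ as
$\rho x_v=\rho\mathbf 1_{\{x_v\ge1\}}+\rho(x_v-1)_+$. Generate the first part by
independent Poisson clocks of rate $\rho$, one at each vertex. Neither the other
departures nor the mergers can empty a vertex. So if $T_v\le t$ and the clock at
$v$ is silent during $[0,t]$, then $v$ is occupied at time $t$. Hence
\begin{equation}\label{YW}
N(t)\ge Y-W,
\end{equation}
where $Y$, the number of silent clocks in $B$, is binomial with parameters $|B|$
and $p$, and $W=\#\{v\in B:T_v>t\}$. Now bound $\P(Y<3p|B|/4)$ by Chebyshev's
inequality and $\P(W>p|B|/4)$ by Markov's inequality.
\end{proof}

\subsection{First moments and confinement}

Define
\[
u_v(s)=\frac{\E X_v(s)}{d_v},\qquad M_j(s)=\sup_{|v|\ge j}u_v(s).
\]
Note that $M_j\le M_0\le n$.

\begin{lemma}\label{L:max}
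Assume \eqref{fast}. For all $s>0$ and $j\ge0$,
\[
M_0(s)\le1+\big(a(\alpha-1)s\big)^{-1/(\alpha-1)}
\qquad\text{and}\qquad
M_{j+1}(s)\le\rho\int_0^sM_j(r)\,dr.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality,
$\E\gamma_{X_v}\ge a(d_vu_v-1)_+^\alpha\ge ad_v(u_v-1)_+^\alpha$. Dynkin's formula
for $x_v$ therefore gives
\begin{equation}\label{heat}
u_v'\le\frac{\rho}{d_v}\sum_{w\sim v}(u_w-u_v)-a(u_v-1)_+^\alpha.
\end{equation}
If $|v|\ge j+1$, then $u_v(0)=0$ and $u_v'\le\rho M_j$. This proves the second
bound.

For fixed $n$, the $u_v$ are continuously differentiable with uniformly bounded
derivatives, so $M_0$ is Lipschitz. Let $s>0$ be a point where $M_0$ is
differentiable. Since $\sum_vu_v(s)\le n$, some vertex $v$ has $u_v(s)=M_0(s)$.
The non-negative function $M_0-u_v$ vanishes at $s$, so by \eqref{heat}
\[
M_0'(s)=u_v'(s)\le-a(M_0(s)-1)_+^\alpha.
\]
Thus $M_0$ is non-increasing, and as long as it exceeds $1$, the function
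$(M_0-1)^{1-\alpha}$ grows at speed at least $a(\alpha-1)$. This proves the first
bound.
\end{proof}

It remains to pass from means to a bound that holds with high probability.

\begin{lemma}\label{L:upper}
Assume \eqref{fast} and $\Delta<\infty$, and fix $t,\eps>0$. Suppose that there
are a constant $K$ and integers $m=m(n)\to\infty$ such that $M_m\le K$ on
$[0,t]$. Let $\kappa=a(\alpha-1)/8$ and $C=2+(2/(\kappa t))^{1/(\alpha-1)}$. Then
\[
\P\big(N(t)\le C\Vol B(o,(1+\eps)m)\big)\xrightarrow[n\to\infty]{}1.
\]
\end{lemma}

\begin{proof}
Iterating the second bound of Lemma~\ref{L:max} gives
\begin{equation}\label{tail}
M_{m+i}(s)\le K\frac{(\rho s)^i}{i!},\qquad s\le t,\quad i\ge0.
\end{equation}
Take $i=\lfloor\eps m\rfloor$ and $B=B(o,m+i)$, and let $\sigma$ be the first
time a particle leaves $B$. Then $\P(\sigma\le t)$ is at most the mean number of
jumps made during $[0,t]$ from vertices at distance $m+i$. There are at most
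$\Delta^{m+i}$ such vertices, so
\[
\P(\sigma\le t)\le\rho\Delta^{m+i+1}\int_0^tM_{m+i}(s)\,ds
\le K\Delta^{m+i+1}\frac{(\rho t)^{i+1}}{(i+1)!}.
\]
This tends to $0$, because $i\to\infty$ and $m\le(i+1)/\eps$.

Next let $\phi=\exp(-|B|^\alpha N^{1-\alpha})$. Consider a state in which all
particles are in $B$ and $y:=N/|B|\ge2$. By \eqref{fast} and convexity, the total
merger rate is at least $a|B|(y-1)^\alpha\ge a|B|y^\alpha/4$. Migration does not
change $\phi$. A merger raises $N^{1-\alpha}$ by at least
$(\alpha-1)N^{-\alpha}$, so it multiplies $\phi$ by at most
\[
\exp\big(-(\alpha-1)y^{-\alpha}\big)\le1-\tfrac12(\alpha-1)y^{-\alpha}.
\]
Hence $\cL\phi\le-\kappa|B|\phi$ at such states. So $e^{\kappa|B|s}\phi(X(s))$,
stopped as soon as a particle leaves $B$ or $N<2|B|$, is a positive
supermartingale with initial value at most $1$.

On the event $\{\sigma>t,\ N(t)>C|B|\}$ it has not been stopped by time $t$, since
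$N$ is non-increasing. Its value at time $t$ is then at least
$\exp(\kappa t|B|-C^{1-\alpha}|B|)\ge e^{\kappa t|B|/2}$. This event therefore has
probability at most $e^{-\kappa t|B|/2}$, which tends to $0$ because $|B|\ge m$.
\end{proof}

\section{The spatial Kingman coalescent at a fixed time}
\label{S:kingman}

We prove Theorem~\ref{T:kingman}. Let $\alpha=2$, $n\ge2$ and $m=\log^*n$, so
that $\tau_{m-1}<n\le\tau_m$.

\subsection{Lower bound}

Here $\La$ is arbitrary, and \eqref{slow} holds by Lemma~\ref{L:rates}. Given $v$
with $|v|<m$, apply Lemma~\ref{L:path} along a geodesic from $o$ to $v$, with
$z_i=\sqrt{\tau_{m-1-i}}$. Then $g(z_{i-1})\ge\log z_{i-1}=z_i^2/2$. Since
$\tau_j\ge2^j$, we obtain
\begin{equation}\label{reach}
\P(T_v>t)\le C\sum_{i=1}^{|v|}\frac1{z_i}\le C\,2^{-(m-|v|)/2}.
\end{equation}
This tends to $0$ uniformly over $B=B(o,(1-\eps)m)$, and $|B|\to\infty$.
Lemma~\ref{L:stay} gives the lower bound. \qed

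\subsection{Upper bound}

Now $\La=\delta_0$, so Lemma~\ref{L:max} gives $M_j(s)\le1+2/s$ for all $j$.
Splitting the integral at $s=1/y$, we find a constant $C_1=C_1(t,\rho)$ such that
\[
\rho\int_0^t\min(y,1+2/s)\,ds\le\rho\big(1+t+2(\log ty)_+\big)\le C_1\log y
\qquad\text{for all }y\ge e.
\]
Choose $K\ge1$ with $C_1(1+\log K)\le K$. We claim that
\[
M_j\le K\tau_{m-j}\quad\text{on }[0,t],\qquad 0\le j\le m.
\]
This holds for $j=0$, since $M_0\le n$. If it holds for some $j<m$, then by
Lemma~\ref{L:max}, on $[0,t]$,
\[
M_{j+1}\le C_1\log(K\tau_{m-j})=C_1(\log K+\tau_{m-j-1})\le K\tau_{m-j-1}.
\]
The claim follows, and in particular $M_m\le K$ on $[0,t]$.
Lemma~\ref{L:upper}, with $\kappa=1/16$, completes the proof of
Theorem~\ref{T:kingman}. \qed

\begin{rem*}
Let $V_j=\Vol B(o,j)$. At most $V_m\Delta^i$ vertices are at distance $m+i$ from
$o$, so \eqref{tail} and the bound on $M_0$ give
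$\E N(t)\le\Delta V_m(1+2/t+Ke^{\Delta\rho t})$. Conversely, by \eqref{reach}
there is a fixed integer $r$ such that $\P(T_v>t)\le p/2$ for $|v|\le m-r$, where
$p=e^{-\rho t}$. For large $n$, taking means in \eqref{YW} gives
$\E N(t)\ge pV_{m-r}/2\ge p(\Delta+1)^{-r}V_m/2$. Thus
$\E N^n(t)\asymp\Vol B(o,\log^*n)$.
\end{rem*}

\section{Spatial Beta-coalescents}
\label{S:beta}

We prove Theorem~\ref{T:beta}. Let $1<\alpha<2$ and $q=2-\alpha$, so that
$g(y)=y^q$ and $q^m=1/\log n$. The only property of $\La$ that we use is
\begin{equation}\label{regular}
\La([0,x])\asymp x^q,\qquad 0<x\le1.
\end{equation}
The rate estimates that follow are standard; compare \cite[Section~3]{LS}.

\begin{lemma}
Condition \eqref{regular} implies \eqref{slow} and \eqref{fast}.
\end{lemma}

\begin{proof}
Let $b\ge2$. Counting only mergers of pairs gives
\[
\lambda_b\ge\binom b2(1-1/b)^{b-2}\La([0,1/b])\ge ab^\alpha.
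\]
If $Z$ is binomial with parameters $b$ and $x$, then
$\E(Z-1)_+\le\min(b^2x^2,bx)$. Hence, by Fubini's theorem,
\[
\gamma_b\le\int\min(b^2,b/x)\,\La(dx)
=b\int_{1/b}^\infty\frac{\La([0,y])}{y^2}\,dy\le Ab^\alpha.
\]
Finally, concavity gives $g(b)-g(b-k+1)\le(k-1)g(b)/b$, so
$\gamma_b^g\le\gamma_bg(b)/b\le Ab$.
\end{proof}

\subsection{Lower bound}

Let $\beta=q^{1+\eps}<q$ and $z_i=n^{\beta^i}$, so that
$z_i/g(z_{i-1})=z_{i-1}^{-(q-\beta)}$. For $i\le(1-\eps)m$ we have
$\log z_i\ge q^{(1-\eps^2)m}\log n=(\log n)^{\eps^2}$. By Lemma~\ref{L:path},
applied along geodesics,
\[
\max_{|v|\le(1-\eps)m}\P(T_v>t)\le
Cm\exp\big(-(q-\beta)(\log n)^{\eps^2}\big)\xrightarrow[n\to\infty]{}0.
\]
Lemma~\ref{L:stay} gives the lower bound. \qed

\subsection{Upper bound}

By Lemma~\ref{L:max}, $M_j(s)\le1+Cs^{-1/(\alpha-1)}$. Splitting the integral at
$s=y^{1-\alpha}$ shows that
\[
\rho\int_0^t\min\big(y,1+Cs^{-1/(\alpha-1)}\big)\,ds\le C_1y^q
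\qquad\text{for all }y\ge1.
\]
Choose $K\ge1$ with $C_1K^q\le K$. By Lemma~\ref{L:max} and induction on $j$, we
have $M_j\le Kn^{q^j}$ on $[0,t]$. In particular $M_{\lceil m\rceil}\le eK$ on
$[0,t]$. Lemma~\ref{L:upper}, applied with $\lceil m\rceil$ and $\eps/2$,
completes the proof of Theorem~\ref{T:beta}. \qed

\section{Global divergence for arbitrary $\La$}
\label{S:global}

\begin{proof}[Proof of Theorem~\ref{T:global}]
Take $\alpha=2$, so that \eqref{slow} holds by Lemma~\ref{L:rates}. Fix a vertex
$v$ and a path from $o$ to $v$. Set $z_0=n$ and $z_i=1+\sqrt{g(z_{i-1})}$. As
$n\to\infty$, each $z_i$ tends to infinity and each ratio $z_i/g(z_{i-1})$ tends
to $0$. So $\P(T_v>t)\to0$ by Lemma~\ref{L:path}.

Let $N^\infty(t)$ be the increasing limit of $N^n(t)$, and let $p=e^{-\rho t}$.
For every finite non-empty set $B$, Lemma~\ref{L:stay} gives
\[
\P\big(N^\infty(t)<p|B|/2\big)\le
\limsup_{n\to\infty}\P\big(N^n(t)<p|B|/2\big)\le\frac{16}{p|B|}.
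\]
Since $G$ is infinite, we may let $|B|\to\infty$. Hence $N^\infty(t)=\infty$
almost surely.
\end{proof}

\end{document}
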